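\documentclass[11pt,letterpaper]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\EE}{\mathbb{E}}

\title{The Price of Robustness in Matroid Optimization\\ with Imprecise Oracles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the two-oracle model, a maximum-weight basis of an $n$-element matroid must be found with few calls to a \emph{clean} independence oracle, guided by a free but unreliable \emph{dirty} oracle. Eberle et al.\ (NeurIPS 2024) limit the worst case to $(1+1/k)n$ clean calls at the price of multiplying their error terms by $k+1$. We remove this factor and determine the actual trade-off. With a worst-case budget of $n+s$ calls, a deterministic algorithm achieves error terms with optimal leading coefficients whenever fewer than $s$ elements of the dirty basis are wrong. With $s$ wrong elements, no deterministic algorithm within this budget beats greedy. Randomization removes the threshold: we obtain the same leading terms in expectation for all errors, with at most $n+1$ calls in expectation and never more than $n+\log\log n+O(1)$. For smaller budgets the trade-off is governed by the exponent $2^{-s}$, which we prove to be optimal.
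\end{abstract}

\section{Introduction}

The greedy algorithm finds a maximum-weight basis of a matroid $\cM$ on $n$ elements with $n$ independence queries~\cite{Edmonds}. Eberle, Hommelsheim, Lindermayr, Liu, Megow and Schl\"oter~\cite{Eberle} asked how many of these \emph{clean} queries can be saved if the oracle of a second, \emph{dirty} matroid $\cM_d$ is available for free. Let $r$ and $r_d$ be the two ranks. The errors $\eta_A$ and $\eta_R$ count the additions and removals that turn an optimal dirty basis into an optimal clean one. They are unknown to the algorithm. The main theorem of~\cite{Eberle} gives, for every integer $k\ge1$, an algorithm with at most
\begin{equation}\label{eq:old}
\min\Big\{n-r+k+(k+1)\eta_A+(k+1)\eta_R\lceil\log r_d\rceil,\ \Big(1+\frac1k\Big)n\Big\}
\end{equation}
clean calls. (Here $\log=\log_2$.) We know of no later improvement.

The second term in~\eqref{eq:old} is the \emph{robustness}, the cost with an arbitrarily bad dirty oracle. Bringing it close to $n$ is expensive. For robustness $n+\sqrt n$, every error is charged at least $\sqrt n$ calls, and even a perfect dirty oracle incurs an overhead of $\sqrt n$. We ask what robustness $n+s$ really costs.

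\subsection{Our results}

Our benchmark is the following bound, which has no tuning parameter:
\[
\Gamma:=n-r+2+2\eta_A+\eta_R\Big(\log\frac{r_d}{\eta_R}+5\Big).
\]
The last term is zero if $\eta_R=0$.

\begin{enumerate}[1.]
\item \textbf{Deterministic algorithms:} For every integer $s\ge0$, a maximum-weight basis can be computed with at most $n+\min\{s,\eta_R\}$ clean calls, and with at most $\Gamma$ calls if $\eta_R<s$ (Theorem~\ref{thm:det}).
\end{enumerate}

With $s=\lfloor n/k\rfloor$, this is at least as good as~\eqref{eq:old} for all $k\ge2$ and $r_d\ge5$. For $\eta_R<s$ one compares term by term, and for $\eta_R\ge s$ the first term of~\eqref{eq:old} is at least $k+(k+1)s>n+s$. The dependence of the error terms on $k$ disappears, and $\log r_d$ becomes $\log(r_d/\eta_R)$.

\begin{enumerate}[1.]
\item[2.] \textbf{Randomized algorithms:} For every $s\ge1$, there is an always correct algorithm that never makes more than $n+s$ clean calls and in expectation makes at most
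\begin{equation}\label{eq:rand}
\min\bigg\{n+1,\ \Gamma+O\bigg((\eta_R+1)\Big(\frac{r_d+1}{\eta_R+1}\Big)^{2^{-s}}\bigg)\bigg\}
\end{equation}
(Theorem~\ref{thm:rand}). For $s=\lceil\log\log(r_d+4)\rceil$, the second term is $\Gamma+O(\eta_R+1)$ for all errors.

\item[3.] \textbf{Lower bounds:} The threshold $\eta_R<s$ is exact: every deterministic algorithm with robustness $n+s$ makes at least $n$ calls on an instance with $\eta_A=0$ and $\eta_R\le s$. The leading coefficient $1$ of the removal term in $\Gamma$ cannot be lowered. For deterministic algorithms, neither can the coefficient $2$ of $\eta_A$. Finally, the last term of~\eqref{eq:rand} is optimal up to a factor $2^{O(s)}$ for every bound $\eta\ge3s$ on the removal error (Appendix~\ref{app:lb}).
\end{enumerate}

In particular, the smallest worst-case budget that permits an expected cost of $n-r+O(\eta_A+(\eta_R+1)\log r_d)$ is $n+\log\log r_d-\log\log\log r_d\pm O(1)$. This phenomenon is caused by the weights.

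\begin{enumerate}[1.]
\item[4.] \textbf{Unit weights:} A basis can be found with never more than $n+1$ clean calls and with $n-r+\eta_A+\eta_R\log(r_d/\eta_R)+O(\eta_R+1)$ calls in expectation (Proposition~\ref{prop:unit}).
\end{enumerate}

\subsection{Further related work}

\noindent\textbf{Two oracles and predictions.\ } The model belongs to the area of algorithms with predictions~\cite{MV}; Bai and Coester~\cite{BC} studied its analogue for sorting. From~\cite{Eberle} we take the scan that spends one query on each element outside the dirty basis, the binary search for the first dependent prefix, and the tie-breaking rule. That paper pays for a binary search by a long linear search. We pay for it by one successful query on a short block. It also gives a non-robust algorithm with $n-r+1+2\eta_A+\eta_R\lceil\log r_d\rceil$ calls, a lower bound with coefficient $1$ for $\eta_A$, and a counting bound for removals. The counting argument yields the term $\log\binom{r_d}{\eta_R}$, rather than the term $\eta_R\lceil\log r_d\rceil$ quoted in its introduction.

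\smallskip\noindent\textbf{Group testing.\ } If all errors are loops, finding them is adaptive group testing. Our long blocks follow Hwang's generalized binary splitting~\cite{Hwang}. Bounds of the form $d\log(n/d)+O(d)$ for an unknown number $d\ge1$ of defectives are due to Du and Park~\cite{DP} and Schlaghoff and Triesch~\cite{ST}; see~\cite{Wu} for recent work. The additional difficulties here are the budget $n+s$, the weight order, and additions that invalidate earlier answers.

\smallskip\noindent\textbf{Choosing when to act.\ } Our randomized algorithm must select an error-free position online in an adversarial sequence with few errors. Drucker~\cite{Drucker} showed that randomization makes this possible. We need a version with a bound on the waiting time. We obtain it by a multiplicative rule in the spirit of prediction with almost no loss~\cite{EKMW,KP}.

\subsection{Preliminaries}

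\noindent\textbf{Model.\ } The ground set $E$, the weights $w\ge0$ and $\cM_d$ are known. A clean query asks whether a set is independent in $\cM$. An algorithm must return a maximum-weight basis for every matroid $\cM$ and every outcome of its coins. The instance is fixed before the coins are tossed. We say that an algorithm has \emph{robustness} $n+s$ if no run makes more than $n+s$ clean calls.

\smallskip\noindent\textbf{Errors.\ } Let $\cB^*$ and $\cB_d^*$ be the sets of maximum-weight bases of $\cM$ and $\cM_d$. As in~\cite{Eberle},
\[
\eta_A=\max_{X\in\cB_d^*}\min_{B\in\cB^*}|B\setminus X|,\qquad
\eta_R=\max_{X\in\cB_d^*}\min_{B\in\cB^*}|X\setminus B|.
\]
We use the dirty oracle only to compute one basis $B_d\in\cB_d^*$, and we write $m=r_d=|B_d|$. Order $E$ by non-increasing weight, breaking ties in favor of $B_d$. Let $G$ be the greedy basis of $\cM$, which consists of the elements not spanned by their predecessors. Put $A=G\setminus B_d$, $R=B_d\setminus G$ and $\rho=|R|$. Then
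\begin{equation}\label{eq:errors}
|A|\le\eta_A,\qquad \rho\le\eta_R,\qquad n-m=n-r+|A|-\rho.
\end{equation}
Indeed, the order remains valid if the weights on $B_d$ are raised by a small $\varepsilon>0$. So $G$ maximizes $|B\cap B_d|$ over $B\in\cB^*$, and all these bases have size $r$.

\subsection{Organization of the paper}

Section~\ref{sec:det} develops the deterministic algorithm, and Section~\ref{sec:rand} builds the randomized one on top of it. Section~\ref{sec:ext} treats unit weights and states what remains open. All lower bounds are proved in Appendix~\ref{app:lb}.

\section{Warm-up: a deterministic algorithm}\label{sec:det}

\subsection{Steps and jumps}

Our algorithms \emph{decide} each element: they accept it if it is in $G$ and reject it otherwise. An element is accepted only after all its predecessors are decided. Let $B$ be the set of accepted elements and $L$ the ordered list of undecided elements of $B_d$.

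Whenever the first undecided element $e$ lies outside $B_d$, we decide it at once by querying $B+e$. This happens in the background and costs $n-m$ calls in total. All other calls are \emph{tests}. Every procedure below stops as soon as $L$ is empty. We use two operations.

\begin{itemize}
\item A \emph{step} tests $B+e$ for the first element $e$ of $L$ and decides $e$.
\item A \emph{jump of length $g$} tests $B$ together with the first $\min\{g,|L|\}$ elements of $L$. If this set is dependent, the jump is \emph{blocked} and decides nothing. Otherwise we accept these elements in order. If the background scan accepts an element between two of them, we stop there and call the jump \emph{interrupted}. If not, it is \emph{complete}.
\end{itemize}

Both operations agree with the greedy algorithm. A blocked jump contains an element of $R$, since otherwise the tested set would be a subset of $G$. Each element of $A$ interrupts at most one jump.

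The \emph{excess} is the number of tests so far minus the number of decided elements of $B_d$. The total number of clean calls is $n$ plus the final excess. A step leaves the excess unchanged, and a jump that is not blocked does not raise it.

\subsection{Finding a removal for one extra call}

The following procedure first saves about $\log(m/j)$ calls by a short jump. Only then does it risk a binary search.

\medskip\noindent\textbf{Round $j$.} Let $\ell=\ell_j=\max\{1,\lceil\log(m/j)\rceil\}$.
\begin{enumerate}[1.]
\item Make jumps of length $\ell$ until one is not interrupted.
\item If this jump is blocked, make steps until an element of $L$ is rejected, and end the round.
\item Otherwise, make jumps of length $2^\ell$ until one is blocked. By binary search, find the shortest prefix of $L$ whose union with $B$ is dependent. Reject its last element and end the round.
\end{enumerate}
The element rejected in Line~3 is spanned by its predecessors. Hence it lies in $R$, whatever is later decided about them.

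\begin{lemma}\label{lem:round}
Suppose that Rounds $1,2,\dots$ are run in this order, possibly with other steps and jumps in between. Each round either rejects exactly one element of $L$ and raises the excess by at most one, or empties $L$ without such a rejection and does not raise the excess. Apart from interrupted jumps, the rounds make at most $\rho(\log(m/\rho)+6)+2$ tests in total.
\end{lemma}

\begin{proof}
A round that ends in Line~2 has one blocked jump and at most $\ell$ steps, so it raises the excess by at most one. In a round that ends with the rejection in Line~3, the complete jump of Line~1 lowers the excess by $\ell-1$. The blocked jump and the binary search make at most $\ell+1$ tests and decide one element. The net increase is again at most one. A round without a rejection has no blocked jump and is the last round.

In particular, there are at most $\rho+1$ rounds. Every complete jump in Line~3 that does not empty $L$ therefore accepts at least $m/(\rho+1)$ elements. So Line~3 has at most $\rho+1$ complete jumps overall. Apart from these and the interrupted jumps, Round~$j$ makes at most $\ell_j+2$ tests if it rejects an element, and one test otherwise. Using $\rho!\ge(\rho/e)^\rho$, the total is at most
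\[
\rho+2+\sum_{j=1}^{\rho}\Big(\log\frac mj+3\Big)\le\rho\Big(\log\frac m\rho+4+\log e\Big)+2.\qedhere
\]
\end{proof}

\begin{theorem}\label{thm:det}
For every integer $s\ge0$, there is a deterministic algorithm that computes a maximum-weight basis with at most $n+\min\{s,\eta_R\}$ clean calls. If $\eta_R<s$, it makes at most $\Gamma$ clean calls.
\end{theorem}

\begin{proof}
Run Rounds $1,\dots,s$ and finish by steps. By Lemma~\ref{lem:round}, the final excess is at most $\min\{s,\rho\}$. If $\rho<s$, the rounds empty $L$, and the number of calls is at most
\begin{equation}\label{eq:gamma}
(n-m)+|A|+\rho\Big(\log\frac m\rho+6\Big)+2\le\Gamma.
\end{equation}
Here we used~\eqref{eq:errors} and the fact that $x(\log(m/x)+5)$ increases on $[0,m]$.
\end{proof}

One may begin with jumps of length $m$ until one is blocked. This adds at most one to both bounds. With a perfect dirty oracle it then takes $n-r+1$ calls, which is optimal~\cite{Eberle}.

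\section{A randomized algorithm for all errors}\label{sec:rand}

A round may use up one call of the budget. A complete jump over two elements earns one call back, but a blocked one loses another. We make such jumps at random times, so that they are rarely blocked. The more of the budget is gone, the longer we wait. Long waits are affordable because they are unlikely to be needed.

Fix $s\ge1$. For $0\le i<s$ and $1\le j\le m+1$, let
\[
\lambda_{i,j}=\Big\lceil256\Big(\frac{m+1}{j}\Big)^{2^{i-s}}\Big\rceil,
\qquad\text{and, for the analysis only,}\qquad
\mu=\Big(\frac{m+1}{\rho+1}\Big)^{2^{-s}}.
\]

\subsection{Choosing a safe moment}

We group steps into \emph{slots}. A slot makes one step. It makes a second one unless the first rejected its element, emptied $L$, or was followed by a background acceptance. The slot is \emph{bad} if one of its steps rejects, \emph{good} if two steps accept, and \emph{neutral} otherwise.

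\medskip\noindent\textbf{Attempt on level $i$.} Set $x=1$ and repeat the following.
\begin{enumerate}[1.]
\item Let $\lambda=\lambda_{i,j}$, where $j-1$ elements of $B_d$ have been rejected so far.
\item If $|L|\ge2$, then with probability $x/\lambda$ \emph{bet}, that is, make a jump of length two. If it is complete, return a \emph{win}. If it is blocked, make steps until one rejects, and return a \emph{loss}.
\item If there was no bet, play a slot. If it is good, set $x\gets\min\{1,(1+1/\lambda)x\}$. If it is bad, set $x\gets x/2$.
\end{enumerate}

\begin{lemma}\label{lem:attempt}
Conditioned on any past, an attempt on level $i$ is a loss with probability at most $\mu^{-2^i}/32$.
\end{lemma}

\begin{proof}
Consider the sequence of slots that would be played without any bets. This sequence and its values of $x$ and $\lambda$ are fixed by the instance and the past. A bet in place of a good slot wins, and a bet in place of a bad slot loses. A bet in place of a neutral slot is either interrupted or blocked. If it is interrupted, it has the same effect as the slot. If it is blocked, its second element is in $R$, so the next slot is bad.

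We always have $\lambda\ge\lambda_*:=256\mu^{2^i}$. We show by backward induction that an attempt that reaches a slot with value $x$ goes on to lose with probability at most $4(1+x)/\lambda_*$. At a good slot this follows from
\[
(1-x/\lambda)(1+x+x/\lambda)\le1+x.
\]
At a neutral slot where no loss is possible, nothing changes. In all other cases, there are at most two opportunities to bet before $x$ is halved. The probability of a loss is then at most
\[
2x/\lambda_*+4(1+x/2)/\lambda_*=4(1+x)/\lambda_*.
\]
The lemma follows by taking $x=1$.
\end{proof}

\subsection{The algorithm}

The \emph{deficit} $\delta$ is the number of losses minus half the number of wins. The \emph{level} is the largest value that $\lfloor\delta\rfloor$ has had so far; initially it is $0$.

While the level is less than $s$, the algorithm makes an attempt on the current level. After every second win, it runs the next of the Rounds $1,2,\dots$. Once the level is $s$, it finishes by steps.

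\begin{theorem}\label{thm:rand}
For every integer $s\ge1$, this algorithm computes a maximum-weight basis and has robustness $n+s$. Its expected number of clean calls is at most~\eqref{eq:rand}, with an absolute implied constant.
\end{theorem}

\begin{proof}
A win lowers the excess by one, a loss raises it by one, and a round raises it by at most one. So the final excess is at most $\delta$. Being an integer, it is at most the final level, which is at most $s$.

\smallskip\noindent\emph{Distribution of the level.}
Condition on the past up to the moment at which level $i<s$ is reached. At that moment $\delta<i+1$. Suppose that level $i+1$ is reached after $k$ further losses. Then there were fewer than $2k$ wins in between, so $k$ of the first $3k$ attempts on level $i$ are losses. By Lemma~\ref{lem:attempt}, the probability that this happens for some $k$ is at most
\[
\sum_{k\ge1}2^{3k}\big(\mu^{-2^i}/32\big)^k\le\tfrac12\mu^{-2^i}.
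\]
Consequently, for $0\le i\le s$,
\begin{equation}\label{eq:level}
\Pr[\text{level $i$ is reached}]\le2^{-i}\mu^{1-2^i}.
\end{equation}
The expected final level is at most $\sum_{i\ge1}2^{-i}=1$. This proves the bound $n+1$.

\smallskip\noindent\emph{Good slots.}
Condition on reaching level $i<s$. Within an attempt, the integer $\lceil\lambda\log(1/x)\rceil$ starts at zero and is non-negative. A good slot with $x<1$ lowers it by at least one, since $(1+1/\lambda)^\lambda\ge2$. A bad slot raises it by at most the current $\lambda_{i,j}$, since $\lambda$ never increases, and it increments $j$. Hence level $i$ has at most $\sum_{j\le\rho+1}\lambda_{i,j}$ good slots with $x<1$.

In an attempt that starts with value $j$, each good slot with $x=1$ is replaced by a winning bet with probability at least $1/\lambda_{i,j}$. So at most $\lambda_{i,j}$ such slots are played in expectation. At most two attempts start with the same $j$, because a loss or a round increments $j$ or empties $L$. The expected number of good slots on level $i$ is thus at most
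\[
3\sum_{j=1}^{\rho+1}\lambda_{i,j}
\le 3\cdot257\,\mu^{2^i}\sum_{j=1}^{\rho+1}\Big(\frac{\rho+1}{j}\Big)^{1/2}
=O\big((\rho+1)\mu^{2^i}\big).
\]
Level $s$ has at most $m\le(\rho+1)\mu^{2^s}$ steps. By~\eqref{eq:level}, these steps and all good slots together cost $\sum_i2^{-i}\cdot O((\rho+1)\mu)=O((\rho+1)\mu)$ tests in expectation.

\smallskip\noindent\emph{Other tests.}
Bad slots, wins and losses cost $O(\rho+1)$ tests. Each neutral slot and each interrupted jump costs one test. Except for a slot that empties $L$, each of them is cut short by a different element of $A$, so together they cost at most $|A|+1$. Adding the rounds and the background scan as in~\eqref{eq:gamma} gives $\Gamma+O((\rho+1)\mu)$. Finally, $(\rho+1)\mu$ increases with $\rho$, and $\rho\le\eta_R$.
\end{proof}

\section{Extensions and future work}\label{sec:ext}

\subsection{Unit weights}

Without weights we can bet on a random pair instead of waiting for a random moment.

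\begin{proposition}\label{prop:unit}
For unit weights, there is a randomized algorithm with robustness $n+1$ that makes at most $n-r+\eta_A+\eta_R\log(r_d/\eta_R)+O(\eta_R+1)$ clean calls in expectation.
\end{proposition}

\begin{proof}
Now $B_d$ precedes all other elements, so no jump is interrupted. We may reorder $L$ between rounds and attempts. Indeed, $B$ stays independent, and each rejected element is spanned by the rest of $B\cup L$. So we still reach a maximal independent subset of $B_d$ after exactly $\rho$ rejections, and the proof of Lemma~\ref{lem:round} is unchanged.

Run the algorithm of Section~\ref{sec:rand} with $s=1$, but let each attempt shuffle $L$ and bet immediately (or make a step if $|L|=1$). Robustness follows as before. The set $B$ extends to an independent set that misses at most $\rho$ elements of $L$. Hence an attempt loses with probability at most $2\rho/|L|$.

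Let $F$ be the length of $L$ at the start of the attempt that leads to level $1$, and let $F=0$ if there is none. If $F>64\rho$, then for some $k$ there are $k$ losses among the first $3k$ attempts, all with $|L|>64\rho$ and the last with $|L|=F$. For fixed positions of these losses, each of the first $k-1$ has conditional probability at most $1/32$. For the last one, the conditional probability times $|L|$ is at most $2\rho$. Thus
\[
\EE[F]\le64\rho+\sum_{k\ge1}8^k\,32^{1-k}\cdot2\rho=O(\rho).
\]
The attempts and the final steps therefore cost $O(\rho+1)$ tests in expectation. Lemma~\ref{lem:round} and~\eqref{eq:errors} give the claim.
\end{proof}

\subsection{Remaining gaps}

We have not optimized the additive term $O(\eta_R)$. The leading coefficients of the addition and removal terms are shown to be optimal separately, and the former only for deterministic algorithms. Theorems~\ref{thm:rand} and~\ref{thm:randlb} match up to a constant factor for each fixed $s$, but leave a factor $2^{O(s)}$ when $s$ grows. It would be interesting to close this gap.

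\appendix
\section{Lower bounds}\label{app:lb}

Throughout, the dirty matroid is $(E,2^{B_d})$ with $|B_d|=m$. The hard instances are \emph{class matroids}. In such a matroid, $E$ is partitioned into loops and classes, and a set is independent if it has no loop and at most one element of each class. A query is \emph{critical} for a loop or a class if this loop or class is its only violation of these conditions.

\begin{lemma}\label{lem:critical}
Consider a complete run of a correct algorithm on a class matroid.
\begin{enumerate}[(a)]
\item Every loop has a critical query, and every class $C$ has at least $|C|-1$. These numbers sum to $n-r$.
\item Let the weights be distinct. Let $c$ be a loop or a class of size two, with last element $t$. If a query $Q$ that is critical for $c$ contains an element $v$ whose class lies entirely after $t$, then $c$ has a second critical query.
\end{enumerate}
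\end{lemma}

\begin{proof}
(a) A loop without a critical query can be turned into a singleton class. For a class $C$, choose two elements of $C$ from each critical query and join them by an edge. With fewer than $|C|-1$ edges, $C$ can be split into its connected components. Either change preserves all answers and raises the rank, which contradicts correctness.

(b) Suppose that $Q$ is the only one. Represent the classes by distinct real unit vectors and the loops by zero. Add $\varepsilon$ times the vector of $v$ to the vector of $t$. For small $\varepsilon>0$, independent sets stay independent. The query $Q$ stays dependent, because it contains $c$ and $v$. Every other dependent query has a violation disjoint from $c$. So all answers are preserved. But $t$ is no longer spanned by its predecessors, and the unique optimum has changed.
\end{proof}

\subsection{The threshold and the error terms}

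\begin{lemma}\label{lem:threshold}
For any weights, every deterministic algorithm makes at least $n+\eta_R$ calls on some instance with $\eta_A=0$. If the algorithm has robustness $n+s$, this instance has $\eta_R\le s$.
\end{lemma}

\begin{proof}
The elements outside $B_d$ are loops. Those of $B_d$ are initially \emph{open} and later become loops or singleton classes. A query with a loop is answered dependent. A loop-free query with at least two open elements is also answered dependent, and we call it \emph{pending}. If a loop-free query has exactly one open element $e$, we fix $e$. It becomes a loop exactly if it lies in a pending query that has no loop yet. Queries without open elements are then answered truthfully.

A pending query without a loop still has two open elements. Suppose that the algorithm stops while some $e$ is open. If all other open elements become loops, then both choices for $e$ fit the answers, a contradiction. So all elements get fixed, and the resulting matroid fits all answers. There are $m$ fixing queries and at least $\eta_R$ pending ones. By Lemma~\ref{lem:critical}(a), there are also $n-m$ queries that meet $E\setminus B_d$.
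\end{proof}

The next lemma is the usual counting bound, used for deterministic algorithms in~\cite{Eberle}.

\begin{lemma}
For $1\le\eta\le m$, every randomized algorithm makes at least $n-r+\eta(\log(m/\eta)-1)$ calls in expectation on some instance with $\eta_A=0$ and $\eta_R=\eta$.
\end{lemma}

\begin{proof}
Let $E\setminus B_d$ and a uniformly random $\eta$-subset of $B_d$ be the loops, and let all classes be singletons. At least $n-m=n-r-\eta$ queries meet $E\setminus B_d$, and their answers are known in advance. For fixed coins, the other queries form a binary decision tree that identifies the subset. Its average depth is at least $\log\binom m\eta\ge\eta\log(m/\eta)$.
\end{proof}

Taking $a=m$ below rules out every deterministic guarantee of the form $n-r+c\,\eta_A+o(r_d)\cdot(\eta_R+1)$ with $c<2$, even without a robustness requirement.

\begin{lemma}
Let $1\le a\le m$ and $n\ge m+8a^3$. For suitable weights, every deterministic algorithm makes at least $n-r+2a$ calls on some instance with $\eta_A\le a$ and $\eta_R\le1$.
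\end{lemma}

\begin{proof}
Let $B_d=\{b_1,\dots,b_m\}$, and split $E\setminus B_d$ into sets $U_1,\dots,U_a$ of size at least $4a(a+1)$. Use distinct weights with the order $U_1,b_1,\dots,U_a,b_a,b_{a+1},\dots,b_m$. Start with classes $C_j=\{b_j\}$ and empty classes $X_1,\dots,X_a$. All other elements are \emph{open}. An index $j$ is \emph{confirmed} once a query answered independent has met both $X_j$ and $C_j$.

If a query has no open element, or is dependent without its open elements, answer accordingly. Otherwise, if it has at least two open elements, make two of them loops. In the remaining case it is $Q'+u$ with one open element $u\in U_i$. Apply the first rule that fits, and answer accordingly.
\begin{enumerate}[1.]
\item If $Q'$ meets both $X_j$ and $C_j$ for an unconfirmed $j$, make $u$ a loop. We say that $j$ \emph{stalls} the query.
\item If $Q'$ misses some $X_j$ or $C_j$ with $j<i$, put $u$ into such a class.
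\item If $Q'$ meets some $X_j$ or $C_j$ with $j\ge i$, make $u$ a loop.
\item Otherwise, put $u$ into $X_i$.
\end{enumerate}
Each $b_j$ remains the first element of $C_j$, and there are at most $a$ further classes.

If some $j$ stalls $2a$ queries, merge $X_j$ and $C_j$ at that moment and make all open elements loops. This fits all answers so far and gives $\eta_A\le a$ and $\eta_R\le1$. The $2a$ stalled queries are not critical, so Lemma~\ref{lem:critical}(a) gives the claim. Now assume that this never happens. No element is open at the end, since it could be either a loop or a singleton class.

Suppose that Rule~4 is never applied for some $i$. At least $2a(a+1)$ queries fix elements of $U_i$, and at least $2a$ of them are not stalled. Such a query creates two loops, or uses Rule~2, or uses Rule~3. In the first two cases it is not critical. In the third, all classes with index $j\ge i$ lie after $u$, so $u$ has a second critical query by Lemma~\ref{lem:critical}(b). This gives $n-r+2a$ calls.

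Finally, suppose that Rule~4 is applied for every $i$. We find $2a$ independent answers. Charge to $i$ every query that puts an element into $X_i$ or $C_i$. If there is only one, also charge the query that confirms $i$. It exists, since otherwise merging $X_i$ and $C_i$ would lower the rank and preserve all answers. It comes after the Rule~4 query of $i$, and by Rule~1 it has no open element. By Rules~1 and~2, it comes before the Rule~4 query of every $i'>i$. Hence all charged queries are distinct.
\end{proof}

\subsection{Randomized algorithms}

\begin{theorem}\label{thm:randlb}
Let $s\ge1$ and $3s\le\eta\le r_d\le n$ be integers, and let the weights be distinct. Every randomized algorithm with robustness $n+s$ makes at least
\[
n-r_d+2^{-800s}\,\eta\,(r_d/\eta)^{2^{-s}}
\]
calls in expectation on some instance with $\eta_A=0$ and $\eta_R\le\eta$.
\end{theorem}

Note that $n-r_d\ge n-r-\eta$ here. Suppose that $s\le\log\log r_d$ and that the expected cost for $\eta_A=0$ is $n-r+O((\eta_R+1)\log r_d)$. Taking $\eta=3s$ gives $r_d^{2^{-s}}\le(\log r_d)^{O(1)}$, that is, $s\ge\log\log r_d-\log\log\log r_d-O(1)$. Theorem~\ref{thm:rand} attains this value up to an additive constant.

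The idea of the proof is as follows. To save calls, an algorithm must \emph{gamble} by querying two new elements at once. An early gamble is wasted with a noticeable probability, and $s+1$ wasted gambles break the budget. The algorithm may also probe distant elements to prepare a safe gamble. To counter this, some errors are parallel to a hidden partner that a sparse probe is unlikely to contain.

\paragraph{Parameters.}
Identify $B_d$ with $\{1,\dots,m\}$ in the weight order. All other elements are loops. They account for at least $n-m$ queries by Lemma~\ref{lem:critical}(a), and we set aside all queries that contain one. Put
\[
S=2^{20s},\qquad \mu=(m/\eta)^{2^{-s}},\qquad \nu=\mu^{1/4}.
\]
If $\nu<S^{10}$, the claimed bound is at most $n-m+\eta$, and an instance with $\eta$ loops in $B_d$ proves it. So assume $\nu\ge S^{10}$, and put
\[
\beta=\eta/S^4,\qquad b=\lceil\beta\nu^3\rceil,\qquad \theta=1/(S^3\nu),\qquad D=2^{s+4}\eta/S.
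\]
Then $b\ge4S\eta$, $2b\le\beta\mu\le m$ and $(s+1)D\le\eta/3$.

For $x\ge1$, let $\bar x$ be the least number $\beta\nu^i\ge x$ with an integer $i\ge4$. Let $p(x)=\eta/(S\bar x)$ and $p(X)=\sum_{x\in X}p(x)$. The function $p$ is non-increasing, and
\begin{equation}\label{eq:p}
p(x)=\frac{S^3}{\mu}\ \ (x\le2b),\qquad
p(x)\ge\frac{S^3}{\mu^{2^j}}\ \ (x\le\beta\mu^{2^j}),\qquad
p(x)\ge\frac1{S\nu x}\ \ (x\ge b).
\end{equation}
On $B_d$ there are at most $2^{s+2}$ values of $\bar x$, and each contributes at most $\eta/S$ to $p(B_d)$. So $p(B_d)\le D/4$.

\paragraph{The distribution.}
The \emph{candidates} are the singletons $\{x\}\subseteq B_d$, of mass $p(x)$, and the pairs $\{z,x\}$ with $b<z<x\le m$, of mass $p(x)/x$. Their total mass is at most $D/2$. The candidates containing a given element $y$ have total mass at most
\begin{equation}\label{eq:degree}
p(y)\big(2+\ln(m/b)\big)\le p(y)\big(2+2^{s+2}\ln\nu\big)\le\nu p(y)\le1/4.
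\end{equation}
Call $X\subseteq B_d$ \emph{light} if $p(X)\le S\theta$. By~\eqref{eq:p}, a light set has at most $x/S$ elements in $[1,x]$ for every $x\ge b$. By~\eqref{eq:degree}, the candidates meeting it have total mass at most $1/4$.

Draw a family $\cF$ of pairwise disjoint candidates with probability proportional to the product of their masses, as in the hard-core model. Its singletons are loops, its pairs are classes, and all other elements of $B_d$ are singleton classes. Then $\eta_A=0$ and $\eta_R=|\cF|$.

To \emph{expose} a candidate is to reveal whether it is a member of $\cF$. An unexposed candidate is \emph{available} if it is disjoint from all exposed members. Conditioned on any sequence of exposures, the remaining members follow the same kind of distribution on the available candidates. For an available candidate $c$ of mass $\pi$, adding or deleting $c$ gives
\[
\Pr[c\in\cF]=\pi\cdot\Pr[\text{no member meets }c].
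\]
This is at most $\pi$. By~\eqref{eq:degree} and a union bound, it is then at least $\pi/2$. To \emph{search} a family of available candidates is to expose them one by one until a member is found. If their total mass is $\pi$, the search succeeds with probability at least
\begin{equation}\label{eq:search}
1-e^{-\pi/2}\ge\min\{1,\pi\}/3.
\end{equation}

\paragraph{The exposure process.}
Fix the coins of the algorithm. We follow its run and maintain the family $\cK$ of exposed members, a set $P$ of \emph{paid} elements and a set $Y$ of \emph{probed} elements. All three are initially empty. Whenever $P$ grows, we expose all candidates inside $P$. An element is \emph{covered} if it lies in a member of $\cK$.

For every $k\ge1$ with $2^kb\le m$, we also maintain a \emph{pool} $Z_k$. It starts as the set of integers in $(2^{k-1}b,2^kb]$ and only shrinks. Put $h_k=2^{k+1}b$. A pool lies \emph{before} $y$ if all its elements are smaller than $y$. A pool is \emph{eligible} for $y$ unless the next pool exists and lies before $y$. If $Z_k$ is eligible for $y$, then $y\le h_k$, and $Z_k$ is and always was eligible for every $u\le y$.

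A query $Q\subseteq B_d$ that contains a member of $\cK$ changes nothing. Otherwise let $N=Q\setminus P$. If $|N|\le1$, the query is \emph{ordinary} and we add $N$ to $P$. If $|N|\ge2$, it is a \emph{gamble}. Let $u<v$ be the first two elements of $N$. Delete $v$ from its pool, if any. Split each pool according to the three conditions $z\in Q$, $z\in P$ and $z<u$, and keep a largest part. Then apply the first case that fits.

\begin{enumerate}[1.]
\item \emph{No pool lies before $u$.} Search the single candidate $\{u\}$.
\item \emph{$p(N\setminus Y)\ge\theta$.} Choose two disjoint subsets of $N\setminus Y$ with $p$-values in $[\theta/3,2\theta/3]$. This is possible since $p(x)\le\theta/3$ for all $x$. Search the singletons of each subset, and add both subsets to $Y$.
\item \emph{Some pool $Z_k\subseteq Q$ is eligible for $u$.} Search the pairs $\{u,z\}$ with $z$ uncovered and in the first half of $Z_k$.
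\item \emph{Otherwise.} Expose all unexposed candidates inside $Q$, require that none is a member, and add $N$ to $Y$.
\end{enumerate}
In Case~1, and in Case~3 if $Z_k$ lies before $u$, we also \emph{guard} $v$. That is, we expose all candidates $\{z,v\}$ with $z<u$ and $z\notin Q$, and require that none is a member.

The gamble is \emph{wasted} if all its searches succeed and all its requirements hold. We then add the elements of the members found to $P$. We abandon the process if a gamble is not wasted, or if ordinary queries expose more than $D$ members without a gamble in between. Otherwise the process is \emph{live}. We end it after gamble $s+1$.

In a live process $|\cK|\le(s+1)(D+2)\le2\eta$, so at most $4\eta\le h_k/S$ elements are covered. A pool keeps at least a sixteenth of its elements at each gamble, so
\begin{equation}\label{eq:pool}
|Z_k|\ge16^{-(s+1)}h_k/4\ge100h_k/S.
\end{equation}
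Each gamble adds at most $2\theta$ to $p(Y)$. Thus $Y$ is light, and in Cases~3 and~4 so is $N$. In Case~3, \eqref{eq:pool} therefore excludes $Z_k\subseteq N$, and hence $Z_k\subseteq P$. Moreover, the following invariants hold.
\begin{enumerate}[(i)]
\item All covered elements are in $P$. Every dependent query inside $B_d$ contains a member of $\cK$. Every independent query lies in $P\cup Y$, and all candidates inside it are exposed.
\item Every element of $Y$ has a pool before it. For $y\notin P\cup Y$, the candidate $\{y\}$ is unexposed.
\item If $y\notin P$ and $z\ne y$ lies in a pool eligible for $y$, then $\{y,z\}$ has not been exposed.
\end{enumerate}
The first two follow directly from the rules. For~(iii), the pairs searched in Case~3 end up inside $P$. In Case~4, every pool eligible for an element of $N$ is eligible for $u$, and so it is disjoint from $Q$. When $v$ is guarded, $v$ is in no pool, and each pool eligible for $v$ either is contained in $Q$ or has no element smaller than $u$. The invariants also show that all searched candidates are available.

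For $0\le j\le s$, let $T_j=\beta\mu^{2^j}/S$.

\begin{lemma}\label{lem:waste}
Conditioned on any live past, a gamble made while $|P|\le T_j$ is wasted with probability at least $2\mu^{-2^j}$.
\end{lemma}

\begin{proof}
A guard succeeds with probability at least $3/4$ by~\eqref{eq:degree}. For the searches we use~\eqref{eq:p} and~\eqref{eq:search}.

In Case~1 we have $u\le2b$, so the probability is at least $S^3/(4\mu)$. In Case~2 it is at least $(\theta/9)^2=1/(81S^6\nu^2)\ge2/\mu$.

In Case~3, \eqref{eq:pool} and $Z_k\subseteq P$ give $h_k\le S|P|\le\beta\mu^{2^j}$. We search at least $h_k/S$ pairs inside $[1,h_k]$, each of mass at least $S^3\mu^{-2^j}/h_k$. So the probability is at least $S^2\mu^{-2^j}/4$.

In Case~4, every newly exposed candidate meets the light set $N$, so the probability is at least $3/4$.
\end{proof}

\begin{lemma}\label{lem:budget}
The process is never live after gamble $s+1$.
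\end{lemma}

\begin{proof}
Suppose it is. We continue the run adversarially, on a class matroid that fits the answers given so far. This matroid need not be in the support of our distribution, since robustness applies to all matroids.

\smallskip\noindent\emph{The continuation.}
Go through the elements $y\in Y\setminus P$ in increasing order. Let $Z_k$ be the last pool before $y$; it is eligible for $y$. Choose two \emph{partners} for $y$ in $Z_k$ that are uncovered, outside $Y$ and not chosen earlier. Since $Y$ is light and $y\le h_k$, at most $4h_k/S$ elements of $Z_k$ are excluded. So~\eqref{eq:pool} leaves a choice.

If a partner is in $P$, let one such partner and $y$ form a class. Otherwise let both partners and $y$ form a class, called a \emph{triple}, and call these partners \emph{open}. The members of $\cK$ remain loops and classes. All remaining elements of $P$ are singleton classes, and all remaining elements outside $P$ are loops. By~(i) and~(iii), this fits all answers so far.

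Later queries that are dependent in the current matroid are answered dependent. Any other query with at most one open element is answered independent, and that element is \emph{retained} in its class. In any other query with at least two open elements, two of them become loops and the answer is dependent. Retained elements and loops are no longer open. These changes preserve all earlier answers.

When the algorithm stops, every triple has a retained partner or two loops. Otherwise the first element of its class is open, and making it a loop would change the optimum but no answer.

\smallskip\noindent\emph{Members found by searches.}
Let $c$ be a member found by a search at a gamble $Q$. We claim that, in the final matroid, $c$ has a critical query other than $Q$. If $Q$ is not critical for $c$, as in Case~2, this is Lemma~\ref{lem:critical}(a). So assume that it is. We check the condition of Lemma~\ref{lem:critical}(b).

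If $v$ was guarded, then $u$ is the last element of $c$. Since $Q$ is critical for $c$, the element $v$ is not a loop, and every other element $z$ of its class lies outside $Q$. If $\{z,v\}\in\cK$, then $z>u$ by the guard. Otherwise $z$ is a partner of $v$, because $v$ is in no pool. The pool of $z$ was then eligible for $u$ at the gamble, and $z\notin Q$ again forces $z>u$. So the class of $v$ lies after $u$.

If there was no guard, we are in Case~3 with $Z_k$ after $u$. The last element of $c$ is in the first half of $Z_k$, taken at the time of the gamble. The second half lies in $Q\cap P$ and has more than $4\eta$ elements, so one of them is never covered. That element is the first of its class, which therefore lies after $c$. This proves the claim.

\smallskip\noindent\emph{Counting.}
We assign a query to every element of $E$.
\begin{itemize}
\item An element that entered $P$ by an ordinary query gets that query.
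\item Each member found by a search added exactly one element to $P$. That element gets the query from the claim.
\item A loop outside $P$ and outside the triples gets a critical query of its own. An element $y\in Y\setminus P$ whose class has a paid partner gets a critical query of that class.
\item By Lemma~\ref{lem:critical}(a), the loops and the class of a triple have two critical queries in total. Its third query is one that retained a partner. If there is none, it is a query of the continuation that created two loops. There are enough of these, since each such triple contains two of the loops they created.
\end{itemize}
An ordinary query or a gamble is either independent or contains a member exposed at that very query. It can be critical only for such a member. Also, the third queries of triples belong to the continuation and are not critical. Hence the $n$ assigned queries are distinct, and none of them is a gamble. The run has at least $n+s+1$ calls, a contradiction.
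\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:randlb}]
Let $V$ be the number of queries inside $B_d$ if $|\cF|\le\eta$, and let $V=0$ otherwise. We prove the following by downward induction on $j=s,\dots,0$: conditioned on any live past that ends with gamble $j$ (the empty past if $j=0$), we have $\EE[V]\ge T_j/4$.

By Markov's inequality, with probability at least $1/2$ at most $D$ members are still unexposed. In that case $|\cF|\le j(D+2)+D\le\eta$, and the process stays live until the next gamble.

The algorithm cannot stop while the process is live and $|P|\le T_j$. Indeed, then $|P\cup Y|\le m/S^5+m/S<m$. By~(i), the class matroid defined by $\cK$ fits all answers, and it still does if an element of $B_d\setminus(P\cup Y)$ is made a loop.

So with probability at least $1/2$, one of two disjoint events occurs.
\begin{itemize}
\item We have $|\cF|\le\eta$, and $|P|$ exceeds $T_j$ before the next gamble. Then $V\ge T_j/2$, since a query adds at most two elements to $P$.
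\item The next gamble is made while the process is live and $|P|\le T_j$. For $j=s$, this is impossible by Lemmas~\ref{lem:waste} and~\ref{lem:budget}. For $j<s$, Lemma~\ref{lem:waste} and induction show that the conditional expectation of $V$ is at least $2\mu^{-2^j}T_{j+1}/4=T_j/2$.
\end{itemize}
This completes the induction.

For $j=0$ we obtain $\EE[V]\ge\eta\mu/(4S^5)\ge2^{-800s}\eta\mu$ for every outcome of the coins. By averaging, some fixed $\cF$ with $|\cF|\le\eta$ has at least this expectation over the coins. Adding the $n-m$ queries that meet $E\setminus B_d$ proves the theorem.
\end{proof}

\end{document}
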